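\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title{Global well-posedness for the Euler-Cahn-Hilliard system with singular potentials: planar and axisymmetric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the incompressible Euler equations coupled to the Cahn-Hilliard equation, the inviscid form of Model H, in a smooth bounded domain. We prove global existence and uniqueness of strong solutions for data of any size, both for planar flows and for three-dimensional axisymmetric flows without swirl. The potential is only required to be semiconvex, so the Flory-Huggins and double obstacle potentials are included. Existence rests on the fact that the Cahn-Hilliard dissipation makes the capillary production of vorticity sublinear in the $H^1$-norm of the velocity, even at the symmetry axis. Uniqueness is proved with a corrected velocity and does not require separation from the pure phases.
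\end{abstract}

\section{Introduction}
Diffuse interface models describe two fluids by an order parameter which varies continuously across a thin layer. Their purpose is to follow a flow through changes of topology, such as the breakup of a jet or the merging of two drops. The basic example is Model H of Hohenberg and Halperin \cite{HH}:
\begin{equation}\label{NSCH}\tag{NS-CH}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u+\mu\nabla\phi,\qquad \nabla\cdot u=0,\\
&\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+\Psi'(\phi).
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, the difference $\phi$ of the two concentrations, and the chemical potential $\mu$. The potential has the form $\Psi(s)=F(s)-\frac\lambda2s^2$ with $F$ convex. Thermodynamics leads to the Flory-Huggins entropy
\begin{equation}\label{FH}
F(s)=\frac\vartheta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big],\qquad |s|\le1,
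\end{equation}
with $F=\infty$ outside $[-1,1]$. Its limit as $\vartheta\to0$ gives the double obstacle potential. These singular potentials keep $\phi$ in the physical range $[-1,1]$, which the common substitute $F(s)=s^4/4$ does not.

The subject of this paper is the system without viscosity,
\begin{equation}\label{ECH}\tag{E-CH}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla p=\mu\nabla\phi-g\phi e_d,\qquad \nabla\cdot u=0,\\
&\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\\
&\mu=-\Delta\phi+\xi-\lambda\phi,\qquad \xi\in\partial F(\phi),\\
&u\cdot n=\partial_n\phi=\partial_n\mu=0\quad\text{on }\partial\Omega,\\
&u(0)=u_0,\quad\phi(0)=\phi_0,
\end{aligned}
\right.
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^d$. Here $\partial F$ is the subdifferential of $F$, and $g\in\mathbb R$ accounts for buoyancy in the Boussinesq approximation. With a sharp interface, computations of axisymmetric inviscid capillary flow exhibit a pinch-off singularity on the axis \cite{DHL}. We ask whether \eqref{ECH} has a unique global solution with bounded vorticity for such flows, and for planar ones.

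\subsection{Previous works}
\textbf{Viscous case.}
Global weak solutions of \eqref{NSCH}, global strong solutions for $d=2$, and local strong solutions for $d=3$ were obtained by Boyer \cite{B99} for regular potentials and by Abels \cite{A09} for singular ones. See also Giorgini, Miranville and Temam \cite{GMT}. Abels, Garcke and Giorgini \cite{AGG} proved that the convective Cahn-Hilliard equation with \eqref{FH} has strong solutions whenever the drift lies in $L^2_tH^1_0$. For a viscous fluid, this bound on the drift comes from the energy inequality.

\medskip
\noindent\textbf{Inviscid case.}
The closest result is due to Cao and Gal \cite{CG}, who proved global regularity without viscosity in two dimensions for a regular potential. Gal \cite{G16} treated an inviscid model with nonlocal interaction. Giorgini, Grasselli and Wu \cite{GGW} allowed the potential \eqref{FH} in the planar Euler-Allen-Cahn system and constructed global solutions with velocity in $W^{1,s}$, $s<\infty$. For the compressible Euler-Cahn-Hilliard system, Feireisl \cite{F16} found infinitely many weak solutions by convex integration. We know of no global well-posedness result for \eqref{ECH} with a singular potential, nor of one for large three-dimensional data with any potential.

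\medskip
\noindent\textbf{A single ideal fluid.}
For constant $\phi$, \eqref{ECH} reduces to the Euler equations. Their global theory is due to Yudovich \cite{Y63} for planar flows with bounded vorticity, and to Ukhovskii and Yudovich \cite{UY} for axisymmetric flows without swirl; see also \cite{SY}. For the planar Boussinesq system, it is known that diffusion of the scalar can replace viscosity \cite{C06,HKR}.

\subsection{Main results and Discussion}
For $d=3$ we use cylindrical coordinates $(r,\theta,x_3)$. We call a function \emph{symmetric} if it depends only on $(r,x_3)$, and a vector field \emph{symmetric} if it has the form $u^r(r,x_3)e_r+u^3(r,x_3)e_3$. Equivalently, they are invariant under all orthogonal maps which fix the axis pointwise. For $d=2$, the word symmetric imposes no condition. We put
\[
\omega=\curl u,\qquad \zeta=\omega\ \text{ if }d=2,\qquad \zeta=\omega^\theta/r\ \text{ if }d=3.
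\]
We fix $q\in(3,6]$ and make the following assumptions.
\begin{itemize}
\item[(H1)] $\Omega$ is a bounded domain with smooth boundary. Either $d=2$, or $d=3$ and $\Omega$ is invariant under rotations about the $x_3$-axis.
\item[(H2)] $\lambda\ge0$, and $F:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $F(0)=0$.
\item[(H3)] $\phi_0\in H^2$ is symmetric, $\partial_n\phi_0=0$, and the mean of $\phi_0$ is an interior point of $\{F<\infty\}$. There is a symmetric $\mu_0\in H^1$ with $\mu_0+\Delta\phi_0+\lambda\phi_0\in\partial F(\phi_0)$ a.e.
\end{itemize}
Apart from the symmetry, (H3) is the usual condition for strong solutions of the Cahn-Hilliard equation. We write $H^1_\sigma$ for the divergence-free $H^1$ fields tangent to $\partial\Omega$.

\begin{theorem}[Global well-posedness]\label{thm1}
Assume {\rm(H1)--(H3)}. Let $u_0\in H^1_\sigma$ be symmetric, with $\omega_0\in L^\infty$ and $\zeta_0\in L^q$. Then \eqref{ECH} has a symmetric solution on $[0,\infty)$ such that, for every $T>0$,
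\begin{equation}\label{class}
\left\{
\begin{aligned}
&u\in L^\infty(0,T;W^{1,6})\cap H^1(0,T;L^2),\\
&\phi\in L^\infty(0,T;W^{2,6})\cap H^1(0,T;H^1),\\
&\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3),
\end{aligned}
\right.
\end{equation}
and moreover $\omega\in L^\infty(0,T;L^\infty)$ and $\zeta\in L^\infty(0,T;L^q)$. Every solution in the class \eqref{class} with the same data, symmetric or not, has the same $u$, $\phi$ and $\nabla\mu$.
\end{theorem}

The equations hold almost everywhere. If $\partial F$ is single-valued, as for \eqref{FH}, then $\mu$ is unique as well. Continuous dependence on the data is given by \eqref{stability}.

\begin{theorem}[Persistence of regularity]\label{thm2}
Assume {\rm(H1)--(H3)}, and let $u_0\in W^{2,q}\cap H^1_\sigma$ be symmetric. Then Theorem \ref{thm1} applies, and for every $T>0$,
\[
u\in L^\infty(0,T;W^{2,q})\subset L^\infty\big(0,T;C^{1,1-d/q}(\overline\Omega)\big).
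\]
\end{theorem}

No smallness is assumed. The domain may be multiply connected, and both the interface and the boundary may meet the axis. The theorems do not cover flows with swirl, a variable mobility, or a density contrast in the inertial terms.

There are two difficulties. First, the energy controls only $\norm u_{L^2}$, while the regularity theory of the Cahn-Hilliard equation needs $u\in L^2_tH^1$. In three dimensions, such a bound must come from $\zeta$, whose source involves second derivatives of $\mu$ at the axis. These are again beyond the energy. We show that $N=1+\sup_t\norm u_{H^1}$ satisfies $N\le CN^{1/2}$, with $C$ independent of $F$.

Second, the $L^2$-estimate for the difference of two velocities contains the difference of the chemical potentials. To bound it directly, one needs $\phi$ to stay away from the singularities of $F$. This is false for the obstacle potential and, to our knowledge, open for \eqref{FH} when $d=3$. We cancel this term by a change of unknown, in the spirit of the combined quantity used for the Boussinesq system in \cite{HKR}.

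\subsection*{Notation}
We write $\norm\cdot_s$ for the norm of $L^s(\Omega)$ and $\overline h$ for the mean of $h$. The Leray projector $P$ is bounded on $W^{k,s}$ for $1<s<\infty$ and preserves symmetry, and $Q=I-P$. For $d=2$, curls and cross products of vector fields are scalars. The time $T>0$ is fixed and arbitrary. Constants $C$ may always depend on $\Omega,q,\lambda,g,T$.

\section{The two subsystems}
This section treats the Euler equations with a given force and the Cahn-Hilliard equation with a given drift. We start with the Biot-Savart law. Below, \eqref{log} is an inequality of the type found in \cite{BW,BKM}, and \eqref{ur} goes back to \cite{SY}.

\begin{lemma}\label{lem:BS}
Let $u\in H^1_\sigma$ be symmetric, $k\in\{0,1,2\}$ and $2\le s<\infty$. Then
\begin{align}
\norm u_{W^{k+1,s}}&\le C(s)\big(\norm\omega_{W^{k,s}}+\norm u_2\big),\label{divcurl}\\
\norm{\nabla u}_s&\le Cs\big(\norm\omega_\infty+\norm u_2\big),\label{yud}\\
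\norm{\nabla u}_\infty&\le C\big(1+\norm\omega_\infty+\norm u_2\big)\log\big(e+\norm u_{W^{2,q}}\big),\label{log}\\
\norm{u^r/r}_\infty&\le C\big(\norm\zeta_q+\norm u_2\big)\qquad\text{if }d=3.\label{ur}
\end{align}
\end{lemma}
\begin{proof}
Solve $-\Delta A=\omega$ with $A=0$ on $\partial\Omega$. If $d=2$, set $\curl A=(\partial_2A,-\partial_1A)$. If $d=3$, then $\omega=\omega^\theta(r,x_3)e_\theta$, and by uniqueness $A$ has the same form, so $\nabla\cdot A=0$. In both cases $\curl A$ belongs to $H^1_\sigma$ and has curl $\omega$. Hence
\begin{equation}\label{hodge}
u=\curl A+h,
\end{equation}
where $h\in H^1_\sigma$ is curl-free. Such fields are smooth and form a finite-dimensional space, so every $C^j$-norm of $h$ is at most $C(j)(\norm u_2+\norm\omega_2)$. Now \eqref{divcurl} and \eqref{yud} follow from the $L^s$-theory of the Dirichlet problem, in which the constant of the $W^{2,s}$-estimate is $O(s)$ (see \cite{Y63}).

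Averaging $\nabla u$ over $B_\ell(x)\cap\Omega$ and using Morrey's inequality, we get
\[
\norm{\nabla u}_\infty\le C\ell^{-d/s}\norm{\nabla u}_s+C\ell^{1-d/q}\norm u_{W^{2,q}}\qquad(0<\ell\le1).
\]
With $L=e+\norm u_{W^{2,q}}$, the choices $\ell^{1-d/q}=1/L$ and $s=2\log L$ give \eqref{log}.

By \eqref{divcurl} and $W^{1,q}\subset L^\infty$, it suffices to prove \eqref{ur} at points $x$ where $r=r(x)$ is small. Such a point can be joined to a point $x_0$ of the axis by a path in $\overline\Omega$ of length $\ell\le Cr$. Near an interior point of the axis, take a horizontal segment. At a boundary point on the axis the normal is vertical, so $\partial\Omega$ is locally a graph over the horizontal plane, and we move along a vertical translate of that graph.

Since $u(x_0)$ is vertical, $|u^r(x)|\le|u(x)-u(x_0)|$. The field $h$ contributes at most $\ell\norm{\nabla h}_\infty$ to this difference. The Dirichlet Green function satisfies $|\nabla_x^jG(x,y)|\le C|x-y|^{-1-j}$ for $j=1,2$ (see \cite{K67}), and $|\omega(y)|\le(|x-y|+\ell)|\zeta(y)|$. We use the bound with $j=1$ where $|x-y|\le2\ell$. Elsewhere we integrate the bound with $j=2$ along the path. This yields
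\[
|\nabla A(x)-\nabla A(x_0)|\le C\ell\int_\Omega\left(\frac1{|x-y|^2}+\frac1{|x_0-y|^2}\right)|\zeta(y)|\,dy\le Cr\norm\zeta_q,
\]
because $q>3$.
\end{proof}

For $d=3$, every field $W=W^\theta(r,x_3)e_\theta$ satisfies
\begin{equation}\label{hardy}
|W^\theta|/r=|(e_\theta\cdot\nabla)W|\le|\nabla W|.
\end{equation}
In particular, $\norm\omega_\infty+\norm\zeta_q\le C\norm u_{W^{2,q}}$ in both dimensions.

\begin{lemma}\label{lem:E}
Let $u_0\in H^3\cap H^1_\sigma$ and $b\in L^2(0,T;H^3\cap H^1_\sigma)$ be symmetric. Then
\begin{equation}\label{euler}
\partial_tu+P(u\cdot\nabla u)=b,\qquad u(0)=u_0
\end{equation}
has a unique solution in $L^\infty(0,T;H^3\cap H^1_\sigma)\cap H^1(0,T;L^2)$. It is symmetric, its norm in this space is bounded in terms of those of $u_0$ and $b$, and
\begin{equation}\label{zeta}
\norm{u(t)}_2\le\norm{u_0}_2+\int_0^t\norm b_2,\qquad
\norm{\zeta(t)}_s\le\norm{\zeta_0}_s+C\int_0^t\norm{\curl b}_{W^{1,s}}\quad(2\le s\le6).
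\end{equation}
Furthermore, with $K=\norm{u_0}_2+\norm{\omega_0}_\infty+\norm{\zeta_0}_q+\norm b_{L^1(0,T;W^{2,6})}$,
\begin{equation}\label{Ebounds}
\sup_{[0,T]}\big(\norm\omega_\infty+\norm\zeta_q\big)\le C(K),\qquad
\sup_{[0,T]}\norm u_{W^{2,q}}\le C\big(K,\norm{u_0}_{W^{2,q}}\big).
\end{equation}
\end{lemma}
\begin{proof}
For data in $H^3$ and a force in $L^1_tH^3$, the Euler equations in a smooth bounded domain have a unique local solution in $L^\infty_tH^3$, which continues as long as its $H^3$-norm is bounded \cite{T75}. By uniqueness it is symmetric. The first bound in \eqref{zeta} is the energy estimate.

Let $D_t=\partial_t+u\cdot\nabla$. For $d=2$ we have $D_t\omega=\curl b$. For $d=3$ the flow preserves the axis, and away from it
\[
D_t\omega^\theta=\frac{u^r}r\,\omega^\theta+(\curl b)^\theta,\qquad D_t\zeta=\frac{(\curl b)^\theta}r.
\]
Integration along the volume-preserving flow and \eqref{hardy} give the second bound in \eqref{zeta}. Then \eqref{ur} and $\norm{\curl b}_\infty\le C\norm b_{W^{2,6}}$ give the first bound in \eqref{Ebounds}.

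Next we differentiate the vorticity equation in Cartesian coordinates once and twice. The transport estimates give, in time-integrated form,
\begin{align*}
\frac d{dt}\norm\omega_{W^{1,q}}&\le C\norm{\nabla u}_\infty\norm u_{W^{2,q}}+C\norm b_{W^{2,6}},\\
\frac d{dt}\norm\omega_{H^2}&\le C\big(\norm{\nabla u}_\infty+\norm{\nabla^2u}_3\big)\norm u_{H^3}+C\norm b_{H^3}.
\end{align*}
By \eqref{divcurl} and \eqref{log}, the quantity $L=e+\norm\omega_{W^{1,q}}$ obeys $L'\le C(K)L\log L+C\norm b_{W^{2,6}}$. This proves the second bound in \eqref{Ebounds}. The inequality for $\norm\omega_{H^2}$ is then linear and bounds $\norm u_{H^3}$ on $[0,T]$. The equation bounds $\partial_tu$.
\end{proof}

We turn to the order parameter. We call $F$ \emph{regular} if it is smooth, convex and nonnegative on $\mathbb R$ with $F''$ bounded, and we then write $f=F'$. Let $\mathcal X$ be the Banach space of symmetric fields in $C([0,T];C^1(\overline\Omega)\cap H^1_\sigma)$. For $v\in\mathcal X$, consider
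\begin{equation}\label{CH}
\partial_t\phi+v\cdot\nabla\phi=\Delta\mu,\qquad\mu=-\Delta\phi+f(\phi)-\lambda\phi,\qquad\partial_n\phi=\partial_n\mu=0,\qquad\phi(0)=\phi_0,
\end{equation}
and define
\[
Y=1+\norm{\nabla\mu}_2^2,\qquad Z=Y+\norm{\nabla\Delta\mu}_2^2.
\]
Inequality \eqref{YZ} below is a version, for drifts which slip at the boundary, of the estimate in \cite[Theorem 2.4]{AGG}. For \eqref{ell}, compare \cite{A09}.

\begin{lemma}\label{lem:CH}
Let $F$ be regular, and let $\phi_0\in H^3$ be symmetric with $\partial_n\phi_0=0$. Then \eqref{CH} has a unique solution in
\[
\mathcal W=H^1(0,T;H^1)\cap L^2(0,T;H^5)\subset C([0,T];H^3).
\]
It is symmetric, and the map $v\mapsto\phi$ from $\mathcal X$ to $\mathcal W$ is continuous and bounded on bounded sets. The mean $\overline\phi$ is constant, and
\begin{equation}\label{free}
\frac d{dt}\int\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)+\norm{\nabla\mu}_2^2=\int\phi\,v\cdot\nabla\mu-\lambda\int\nabla\phi\cdot\nabla\mu.
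\end{equation}
If $\sup_t\norm\phi_{H^1}\le K$, then, with $C=C(K)$ independent of $F$ and $v$,
\begin{align}
\norm\phi_{W^{2,6}}+\big\Vert f(\phi)-\overline{f(\phi)}\big\Vert_6&\le CY^{1/2},\label{ell}\\
Y'+Z&\le C\big(1+\norm v_{H^1}^2\big)Y.\label{YZ}
\end{align}
\end{lemma}
\begin{proof}
With $\Delta_N$ the Neumann Laplacian, \eqref{CH} reads
\[
\partial_t\phi+\Delta_N^2\phi=\Delta\big(f(\phi)-\lambda\phi\big)-v\cdot\nabla\phi.
\]
The operator $\Delta_N^2$ is nonnegative and self-adjoint on $H^1$, with form domain $\{\phi\in H^3:\partial_n\phi=0\}$. The right-hand side is Lipschitz on bounded sets as a map of $(\phi,v)\in H^3\times C^1$ into $H^1$. Maximal $L^2$-regularity and the contraction principle give a unique local solution, which depends continuously on $(\phi_0,v)$. The existence time depends only on bounds for $\norm{\phi_0}_{H^3}$ and $\norm v_{\mathcal X}$. It therefore remains to prove the stated estimates and an a priori bound in $H^3$. Testing \eqref{CH} with $1$ and with $\mu+\lambda\phi$ gives the conservation of the mean and \eqref{free}.

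Put $h=\mu+\lambda\phi$. Then $\overline h=\overline{f(\phi)}$ and
\[
-\Delta\phi+\big(f(\phi)-\overline h\big)=h-\overline h.
\]
We test with $(f(\phi)-\overline h)^5$. The first term contributes a nonnegative amount because $f'\ge0$, so
\[
\norm{f(\phi)-\overline h}_6\le\norm{h-\overline h}_6\le C\norm{\nabla h}_2\le CY^{1/2}.
\]
The same bound follows for $\norm{\Delta\phi}_6$, and elliptic regularity gives \eqref{ell}.

Now let $w=\Delta\mu\in L^2_tH^1$ and $k=f(\phi)-\overline h-\lambda\phi$. Since $\mu\in L^2_tH^3$, $\partial_n\mu=0$ and $\partial_t\mu\in L^2_t(H^1)'$, the function $Y$ is absolutely continuous, with
\[
\frac12Y'=-\langle\partial_t\mu,w\rangle=-\int\nabla\partial_t\phi\cdot\nabla w-\int(f'(\phi)-\lambda)\,\partial_t\phi\,w.
\]
Insert $\partial_t\phi=w-v\cdot\nabla\phi$ and use $(f'(\phi)-\lambda)\nabla\phi=\nabla k$. One integration by parts, which needs only $v\in H^1_\sigma$, gives
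\[
\frac12Y'+\norm{\nabla w}_2^2+\int f'(\phi)w^2=\lambda\norm w_2^2+\int\big(\nabla(v\cdot\nabla\phi)-kv\big)\cdot\nabla w.
\]
We have $\norm w_2^2\le\norm{\nabla\mu}_2\norm{\nabla w}_2$. By \eqref{ell} and $W^{1,6}\subset L^\infty$,
\begin{equation}\label{drift}
\norm{v\cdot\nabla\phi}_{H^1}+\norm{kv}_2\le C\norm v_{H^1}\norm{\nabla\phi}_\infty+C\norm v_3\big(\norm{\nabla^2\phi}_6+\norm k_6\big)\le C\norm v_{H^1}Y^{1/2}.
\end{equation}
Young's inequality now proves \eqref{YZ}.

Finally, for $v$ in a bounded subset of $\mathcal X$, \eqref{free} and Gr\"onwall's inequality bound $\norm\phi_{H^1}$. Then \eqref{YZ} bounds $Y$, and $\nabla\Delta\phi=(f'(\phi)-\lambda)\nabla\phi-\nabla\mu$ bounds $\norm\phi_{H^3}$.
\end{proof}

\section{Global well-posedness}
We prove Theorem \ref{thm1} in three steps and then deduce Theorem \ref{thm2}. Set $M=\mu+gx_d$. Since $\mu\nabla\phi-g\phi e_d=\nabla(\mu\phi)-\phi\nabla M$, the momentum equation in \eqref{ECH} is equivalent to \eqref{euler} with
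\begin{equation}\label{force}
b=-P(\phi\nabla M),\qquad\curl b=\nabla M\times\nabla\phi.
\end{equation}

\medskip
\noindent\textbf{Step 1. Existence for regular potentials}

\noindent Let $F$ and $\phi_0$ be as in Lemma \ref{lem:CH}, and let $u_0\in H^3\cap H^1_\sigma$ be symmetric. Given $v\in\mathcal X$, we solve \eqref{CH} and define $b$ by \eqref{force}. As $H^2$ is an algebra, \eqref{divcurl} shows that $v\mapsto b$ is continuous into $L^2(0,T;H^3)$ and bounded on bounded sets. Let $\mathcal Tv=u$ be the solution from Lemma \ref{lem:E}.

The map $\mathcal T$ sends bounded sets to bounded subsets of $L^\infty_tH^3\cap H^1_tL^2$, which are precompact in $\mathcal X$ by the Aubin-Lions lemma. The $L^2$-estimate for the difference of two solutions of \eqref{euler} shows that $\mathcal T$ is continuous into $C_tL^2$, and hence, by compactness, into $\mathcal X$. By Schaefer's theorem, $\mathcal T$ has a fixed point if the solutions of $v=\sigma\mathcal Tv$, $0\le\sigma\le1$, form a bounded set. The next lemma is the main estimate of the paper.

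\begin{lemma}\label{lem:main}
Suppose that $u=\mathcal Tv$ and $v=\sigma u$ with $\sigma\in[0,1]$, and that
\begin{equation}\label{K0}
\norm{u_0}_2+\norm{\omega_0}_\infty+\norm{\zeta_0}_q+\norm{\phi_0}_{H^1}+\int F(\phi_0)+\norm{\nabla\mu(0)}_2\le K_0.
\end{equation}
Then, with constants independent of $F$ and $\sigma$,
\begin{align}
&\sup_{[0,T]}\big(\norm u_{W^{1,6}}+\norm\omega_\infty+\norm\zeta_q+\norm\phi_{W^{2,6}}+Y\big)
+\int_0^T\big(Z+\norm{\partial_t\phi}_{H^1}^2+\norm{\partial_tu}_2^2\big)\le C(K_0),\label{main}\\
&\sup_{[0,T]}\norm u_{W^{2,q}}\le C\big(K_0,\norm{u_0}_{W^{2,q}}\big).\label{main2}
\end{align}
\end{lemma}
\begin{proof}
Let $E=1+\frac\sigma2\norm u_2^2+\frac12\norm{\nabla\phi}_2^2+\int F(\phi)$. We test \eqref{euler} with $\sigma u=v$ and add \eqref{free}. The capillary terms cancel, leaving
\[
E'+\norm{\nabla\mu}_2^2=-\lambda\int\nabla\phi\cdot\nabla\mu-\sigma g\int\phi\,u\cdot e_d\le\frac12\norm{\nabla\mu}_2^2+CE.
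\]
Hence
\begin{equation}\label{energy}
\sup_{[0,T]}\norm\phi_{H^1}+\int_0^TY\le C.
\end{equation}
In particular, \eqref{ell} and \eqref{YZ} hold with $C=C(K_0)$. Also $\norm b_2\le\norm\phi_\infty\norm{\nabla M}_2\le CY$, so \eqref{zeta} gives $\sup\norm u_2\le C$.

Let $N=1+\sup_{[0,T]}\norm u_{H^1}$, which is finite. Gr\"onwall's inequality in \eqref{YZ} would give a bound exponential in $N^2$. Instead, we integrate \eqref{YZ} and use \eqref{energy} on its right-hand side:
\begin{equation}\label{N2}
\sup_{[0,T]}Y+\int_0^TZ\le CN^2.
\end{equation}
Elliptic regularity and interpolation give $\norm{\nabla M}_{H^2}\le CZ^{1/2}$ and $\norm{\nabla M}_{H^1}\le CY^{1/4}Z^{1/4}$. Multiplication maps $W^{1,6}\times H^1$ into $H^1$, so \eqref{force} and \eqref{ell} imply
\[
\norm{\curl b}_{H^1}\le C\norm{\nabla\phi}_{W^{1,6}}\norm{\nabla M}_{H^1}\le CY^{3/4}Z^{1/4}.
\]
Since $\Omega$ is bounded, $\norm\omega_2\le C\norm\zeta_2$. Thus \eqref{divcurl}, \eqref{zeta} with $s=2$, \eqref{energy} and \eqref{N2} yield
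\[
N\le C+C\int_0^TY^{3/4}Z^{1/4}\le C+C\Big(\int_0^TY\Big)^{3/4}\Big(\int_0^TZ\Big)^{1/4}\le CN^{1/2}.
\]
Therefore $N\le C$, and \eqref{N2} and \eqref{ell} bound $Y$, $\int Z$ and $\norm\phi_{W^{2,6}}$.

Since $W^{1,6}$ is an algebra containing $H^2$, we now have
\[
\norm b_{W^{2,6}}\le C\norm b_2+C\norm{\nabla\phi}_{W^{1,6}}\norm{\nabla M}_{H^2}\le CZ^{1/2}.
\]
Hence \eqref{Ebounds} and \eqref{divcurl} give \eqref{main2} and the bounds for $\omega$, $\zeta$ and $u$ in \eqref{main}. Lastly, the equations and \eqref{drift} give $\norm{\partial_t\phi}_{H^1}\le CZ^{1/2}$ and $\norm{\partial_tu}_2\le C$.
\end{proof}

By \eqref{main2} and $W^{2,q}\subset C^1(\overline\Omega)$, Schaefer's theorem applies. The fixed point solves \eqref{ECH} on $[0,T]$ and satisfies \eqref{main} and \eqref{main2}.

\medskip
\noindent\textbf{Step 2. Existence for general potentials}

\noindent Let $F$, $\phi_0$ and $u_0$ be as in Theorem \ref{thm1}. For $0<\epsilon\le1$, the Moreau envelope $F^\epsilon$ is convex and satisfies $0\le F^\epsilon\le F$. Its derivative is the Yosida approximation of $\partial F$, which is $\epsilon^{-1}$-Lipschitz and vanishes at $0$. Let $F_\epsilon$ be the convolution of $F^\epsilon$ with an even mollifier supported in $[-\epsilon^2,\epsilon^2]$, and let $f_\epsilon=F_\epsilon'$. Then $F_\epsilon$ is regular, and
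\[
0\le F_\epsilon\le F+\epsilon,\qquad|f_\epsilon-(F^\epsilon)'|\le\epsilon.
\]
The closure property of Yosida approximations \cite{Br} therefore gives, on $\Omega$ or on $\Omega\times(0,T)$,
\begin{equation}\label{closure}
\phi_\epsilon\to\phi\ \text{ and }\ f_\epsilon(\phi_\epsilon)\rightharpoonup\xi\ \text{ in }L^2\quad\Longrightarrow\quad\xi\in\partial F(\phi)\ \text{ a.e.}
\end{equation}

To approximate $\phi_0$, put $h_0=\mu_0+(1+\lambda)\phi_0\in H^1$. Let $\phi_{0,\epsilon}\in H^3$ be the unique, hence symmetric, solution of the monotone problem
\[
\phi_{0,\epsilon}-\Delta\phi_{0,\epsilon}+f_\epsilon(\phi_{0,\epsilon})=h_0,\qquad\partial_n\phi_{0,\epsilon}=0.
\]
Testing with $\phi_{0,\epsilon}-\Delta\phi_{0,\epsilon}$ bounds $\phi_{0,\epsilon}$ in $H^2$, and hence $f_\epsilon(\phi_{0,\epsilon})$ in $L^2$, in terms of $\norm{h_0}_2$. The inequality $F_\epsilon(s)\le F_\epsilon(0)+sf_\epsilon(s)$ then bounds $\int F_\epsilon(\phi_{0,\epsilon})$. The initial chemical potential is $h_0-(1+\lambda)\phi_{0,\epsilon}$, which is bounded in $H^1$. By \eqref{closure}, every weak limit point solves $\phi-\Delta\phi+\partial F(\phi)\ni h_0$ with $\partial_n\phi=0$. By (H3) and monotonicity, the only solution is $\phi_0$. So $\phi_{0,\epsilon}\to\phi_0$ in $H^1$.

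To approximate $u_0$, we cut off $\omega_0$ near $\partial\Omega$ and mollify it. For $d=3$ we do this to $\omega_0^\theta$ in the variables $(r,x_3)$, cutting off near the axis as well. This gives smooth vorticities with $\norm{\omega_{0,\epsilon}}_\infty\le\norm{\omega_0}_\infty$ and $\zeta_{0,\epsilon}\to\zeta_0$ in $L^q$. Formula \eqref{hodge}, with the field $h$ of $u_0$, defines smooth symmetric fields $u_{0,\epsilon}\to u_0$ in $H^1_\sigma$.

These data satisfy \eqref{K0} uniformly in $\epsilon$. Step 1 provides solutions $(u_\epsilon,\phi_\epsilon,\mu_\epsilon)$ which obey \eqref{main} uniformly. It remains to bound the mean of $\mu_\epsilon$, for which we use the argument of \cite{KNP}. Let $m_\epsilon=\overline{\phi_{0,\epsilon}}$. By (H3), there is $\delta>0$ such that $F_\epsilon(m_\epsilon\pm\delta)\le C$ for small $\epsilon$. Convexity gives $f_\epsilon(s)(m_\epsilon\pm\delta-s)\le C$ for all $s$. With \eqref{ell} and \eqref{main}, we obtain
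\[
\delta\norm{f_\epsilon(\phi_\epsilon)}_1\le C+\int\big(f_\epsilon(\phi_\epsilon)-\overline{f_\epsilon(\phi_\epsilon)}\big)(\phi_\epsilon-m_\epsilon)\le C.
\]
Thus $f_\epsilon(\phi_\epsilon)$ is bounded in $L^\infty_tL^6$, and $\mu_\epsilon$ is bounded in $L^\infty_tH^1\cap L^2_tH^3$.

By the Aubin-Lions lemma, along a subsequence $u_\epsilon$, $\phi_\epsilon$ and $\nabla\phi_\epsilon$ converge uniformly on $\overline\Omega\times[0,T]$. All the other bounded quantities converge weakly or weakly-$*$. This suffices to pass to the limit in every product and in the boundary and initial conditions, and \eqref{closure} identifies $\xi$. The limit is a symmetric solution on $[0,T]$ which satisfies \eqref{class} and \eqref{main}.

\medskip
\noindent\textbf{Step 3. Uniqueness}

\noindent Let $(u_2,\phi_2,\mu_2)$ be the solution just constructed. Let $(u_1,\phi_1,\mu_1)$ be any solution in the class \eqref{class} with $\overline{\phi_1}=\overline{\phi_2}$, possibly with different data. We write $\tilde u=u_1-u_2$, and similarly for the other unknowns. In this step, constants depend on the norms in \eqref{class} of $u_i$, $\phi_i$ and $\mu_i-\overline{\mu_i}$. Define $\psi$, $R$ and $j$ by
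\[
-\Delta\psi=\tilde\phi,\quad\partial_n\psi=0,\quad\overline\psi=0,\qquad R=\Vert\nabla\tilde\phi\Vert_2,\qquad j=\tilde\phi\,u_1+\phi_2\tilde u.
\]
Then $\Vert\tilde\phi\Vert_{H^1}+\norm{\nabla\psi}_{H^2}\le CR$. We have $\partial_t\tilde\phi=\nabla\cdot(\nabla\tilde\mu-j)$ with no flux through $\partial\Omega$, that is,
\begin{equation}\label{psi}
\partial_t\nabla\psi=Qj-\nabla\tilde\mu.
\end{equation}
Monotonicity of $\partial F$ gives
\begin{equation}\label{mono}
\int\nabla\tilde\mu\cdot\nabla\psi=\int\tilde\mu\,\tilde\phi\ge R^2-\lambda\Vert\tilde\phi\Vert_2^2\ge R^2-\lambda R\norm{\nabla\psi}_2.
\end{equation}
Testing \eqref{psi} with $\nabla\psi$, we find
\begin{equation}\label{psiest}
\frac12\frac d{dt}\norm{\nabla\psi}_2^2+R^2\le\big(\norm j_2+\lambda R\big)\norm{\nabla\psi}_2.
\end{equation}

The difference of the velocities satisfies
\[
\partial_t\tilde u+P\big(u_1\cdot\nabla\tilde u+\tilde u\cdot\nabla u_2+\tilde\phi\,\nabla M_1+\phi_2\nabla\tilde\mu\big)=0.
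\]
The last term is not controlled by \eqref{psiest}. We remove it by setting
\[
a=P(\phi_2\nabla\psi),\qquad z=\tilde u-a.
\]
Indeed, \eqref{psi} gives $\partial_ta=P(\partial_t\phi_2\nabla\psi+\phi_2Qj-\phi_2\nabla\tilde\mu)$, and therefore
\begin{equation}\label{z}
\begin{gathered}
\partial_tz+P\big(u_1\cdot\nabla z+z\cdot\nabla u_2+\mathcal R\big)=0,\\
\mathcal R=u_1\cdot\nabla a+a\cdot\nabla u_2+\tilde\phi\,\nabla M_1+\partial_t\phi_2\nabla\psi+\phi_2Qj.
\end{gathered}
\end{equation}
Since $\phi_2$ is bounded in $W^{1,\infty}$, we have $\norm a_2\le C\norm{\nabla\psi}_2$ and $\norm a_{W^{1,6}}\le CR$. In particular, $z$ is bounded, and
\[
D:=\norm z_2^2+\norm{\nabla\psi}_2^2\quad\text{is comparable to}\quad\norm{\tilde u}_2^2+\Vert\tilde\phi\Vert_{(H^1)'}^2.
\]
Let $\Lambda=1+\norm{\nabla\mu_1}_3^2+\norm{\partial_t\phi_2}_2^2$, which belongs to $L^1(0,T)$. Using $\Vert\tilde\phi\Vert_6+\norm{\nabla\psi}_\infty\le CR$, we get
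\[
\norm j_2\le C\big(R+\norm z_2\big),\qquad\norm{\mathcal R}_2\le C\big(\Lambda^{1/2}R+\norm z_2\big).
\]
We test \eqref{z} with $z$, add \eqref{psiest}, and apply Young's inequality. By \eqref{yud} for $u_2$ and the boundedness of $z$, for every $s\ge2$,
\[
D'+R^2\le C\Lambda D+2\norm{\nabla u_2}_s\norm z_\infty^{2/s}\norm z_2^{2-2/s}\le C\Lambda D+CsD^{1-1/s}.
\]
Let $B=e^2(1+\sup D)$ and choose $s=\log(B/D)$ where $D>0$. Then $D'\le C\Lambda D\log(B/D)$, and Osgood's lemma gives
\begin{equation}\label{stability}
\sup_{[0,T]}D\le B\big(D(0)/B\big)^\gamma,\qquad\gamma=\exp\Big(-C\int_0^T\Lambda\Big).
\end{equation}
If the data agree, then $D\equiv0$. Hence $\tilde u=0$ and $\tilde\phi=0$, and \eqref{psi} gives $\nabla\tilde\mu=0$. As $T$ is arbitrary, the solutions from Step 2 combine to a solution on $[0,\infty)$. Theorem \ref{thm1} is proved. $\Box$

\begin{proof}[Proof of Theorem \ref{thm2}]
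By \eqref{hardy}, $u_0$ satisfies the hypotheses of Theorem \ref{thm1}. We approximate $u_0$ in $W^{2,q}$ by smooth fields, average them over the symmetry group if $d=3$, and apply $P$. With these fields as $u_{0,\epsilon}$ in Step 2, both \eqref{K0} and \eqref{main2} hold uniformly in $\epsilon$. The limit velocity thus lies in $L^\infty(0,T;W^{2,q})$, and by Step 3 it is the velocity of Theorem \ref{thm1}.
\end{proof}

\begin{remark}
The proof also gives a rate in the deep quench limit $\vartheta\to0$. Suppose in addition that $\phi_0\in H^3$ and $\norm{\phi_0}_\infty<1$. Then \eqref{main} holds for the potentials \eqref{FH} uniformly in $\vartheta\in(0,1]$, and for the obstacle potential. Compare the two corresponding solutions, with the same data, as in Step 3. Their convex parts differ by a function with values in $[0,\vartheta\log2]$ on $[-1,1]$. The subgradient inequalities then give $\tilde\xi\tilde\phi\ge-\vartheta\log2$, so \eqref{mono} holds up to an error $C\vartheta$. Applying Osgood's lemma to $D+\vartheta$ yields $\sup_{[0,T]}D\le C\vartheta^\gamma$, with $C$ and $\gamma>0$ independent of $\vartheta$.
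\end{remark}

\end{document}
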